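\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}
\title{Space-filling curves define every compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an expansion of $(\R,<,+)$ defines every bounded Borel set if and only if it defines a space-filling curve. More generally, in every expansion that avoids some compact set, a continuous definable map from an open subset of $\R^m$ to $\R^n$ has null image when $m<n$, and it never raises topological dimension. This was previously known for expansions without a dense $\omega$-order. We also prove that a continuous function on an interval defines every bounded Borel set if a non-null set of its level sets have positive Hausdorff dimension. Over the middle-thirds Cantor set, the same conclusion holds for every continuous map on a cube whose graph is a fractal in Mandelbrot's sense.
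\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a first-order expansion $\cR$ of $(\R,<,+)$. We call a set definable if it is definable in $\cR$ with parameters. Hieronymi and Walsberg \cite{HW-fractals} ask how much logical complexity a fractal brings with it. They show that a wide class of fractals force $\cR$ to define a copy of $\mathcal B=(\mathcal P(\N),\N,\in,+1)$. For the middle-thirds Cantor set nothing worse happens, and the resulting theory is decidable \cite{BRW}. At the other extreme lie the structures that define every compact set, and hence second-order arithmetic. This paper concerns the boundary between these two situations:
\begin{center}
\emph{Which fractal objects can $\cR$ define without defining every compact set?}
\end{center}

\noindent We use the terminology of \cite{HW-tetra}. A \textbf{dense $\omega$-order} is a definable subset of $\R$ that is dense in some interval and has a definable ordering of type $\omega$. The structure $\cR$ is \textbf{type A} if it has no dense $\omega$-order. It is \textbf{type C} if it defines all bounded Borel subsets of all $\R^n$, or equivalently all compact sets. Otherwise it is \textbf{type B}. Type A structures have a good dimension theory for closed sets, and type C structures have no tame geometry at all. Much less is known about type B, although this is where the Cantor set and the other classical automatic fractals live. Our main theorem shows that the dimension of Euclidean space retains its meaning everywhere outside type C. We write $\dim$ for topological dimension and $\dimH$ for Hausdorff dimension.

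\begin{thmA}
The following are equivalent.
\begin{enumerate}
\item $\cR$ defines every bounded Borel subset of every $\R^n$.
\item $\cR$ defines a continuous surjection $[0,1]\to[0,1]^2$.
\item There are $m<n$, an open $U\subseteq\R^m$ and a continuous definable $f:U\to\R^n$ such that $f(U)$ has positive Lebesgue measure.
\item There are an open $U\subseteq\R^m$ and a continuous definable $f:U\to\R^n$ such that $\dim f(U)>m$.
\end{enumerate}
\end{thmA}

\noindent No self-similarity and no bound on the modulus of continuity is assumed. Thus any two space-filling curves define the same sets over $(\R,<,+)$, each of them defines multiplication on $[0,1]$, and none is definable in an expansion of $(\R,<,+)$ with decidable theory. The same holds for any parametrization of a planar arc of positive area. Theorem A also yields a Sard-type bound on the dimension of fibers (Corollary~\ref{cor:sard}).

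\medskip\noindent The closest earlier result is the following.

\begin{Fact}[{Fornasiero, Hieronymi and Walsberg \cite[Theorem E]{FHW}; see \cite[Fact 2.7]{HW-fractals}}]\label{fact:typeA}
If $\cR$ is type A, $X\subseteq\R^m$ is compact, and $f:X\to\R^n$ is continuous and definable, then $\dim f(X)\le\dim X$.
\end{Fact}

\noindent Together with \cite[Theorem A]{HW-monadic}, this shows that a space-filling curve defines a copy of $\mathcal B$. Type C was known to follow under hypotheses that rule out type B in advance, such as the definability of multiplication \cite{H-discrete}, of uncountably many scalar multiplications \cite[Theorem C]{FHW}, or of a weak pole \cite[Theorem C]{HW-tetra}. Within type B, continuous functions recognized by B\"uchi automata in a single integer base are Lipschitz \cite{CSV} and locally affine on a dense open set \cite{CRF}. In an arbitrary type B structure, continuous definable functions on intervals are \emph{repetitious} \cite[Theorem E]{HW-tetra}. As noted there, so are the coordinates of Hilbert's curve. Even local affineness on a dense open set does not prevent a curve from filling a square, as Lebesgue's curve shows.

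The restriction on the domain in Theorem A(4) is needed. Let $C$ be the middle-thirds Cantor set. Then $(\R,<,+,C)$ is type B, and addition maps the zero-dimensional set $C\times C$ onto $[0,2]$.

\medskip\noindent Our method applies to other fractal functions as well. Call $x\in(0,1)$ a \textbf{rough point} of a continuous $f:[0,1]\to\R$ if there is $\theta<1$ such that $f([x-t,x+t])$ has length at least $t^\theta$ for all sufficiently small $t>0$.

\begin{thmB}
Let $f:[0,1]\to\R$ be continuous and definable. If $\cR$ is not type C, then
\begin{itemize}
\item[(i)] the rough points of $f$ form a null set, and
\item[(ii)] $\dimH f^{-1}(y)=0$ for almost every $y\in f([0,1])$.
\end{itemize}
\end{thmB}

\noindent Mandelbrot's criterion for a set $X$ to be a fractal is $\dim X<\dimH X$. Over the ordered real vector space, every closed set with this property defines all compact sets \cite[Theorem A]{FHW}. Over the real field one may even use Assouad dimension \cite{HM}. For graphs of continuous maps, a single Cantor set can take the place of the scalars.

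\begin{thmC}
Suppose $\cR$ defines a compact subset of $\R$ that has upper box dimension less than one and generates the group $(\R,+)$, for instance $C$. If $\cR$ defines a continuous $f:[0,1]^m\to\R^n$ whose graph satisfies $\dim\Gamma(f)<\dimH\Gamma(f)$, then $\cR$ is type C.
\end{thmC}

\noindent All three theorems rest on a new criterion for type C, Theorem~\ref{thm:criterion}. It asks for a strong contraction of $[0,\infty)$, which we obtain from the modulus of continuity of $f$, and for a family of finite nets whose sizes are controlled by that contraction. The nets allow a few real numbers to store an approximate orbit of the contraction. Errors accumulate, so we can follow an orbit only for a limited time. This time is long enough to code every relation between two consecutive scales, and from then on we can count exactly. For Theorem A the nets come from the discontinuities of an approximate right inverse of $f$, which are abundant by the Borsuk--Ulam theorem.

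Several ingredients have precedents. Coding sequences by approximations to a real number goes back to Hieronymi \cite{H-discrete} and Hieronymi and Tychonievich \cite{HT}. Extracting arithmetic from the orbits of a function is an idea of Elgot and Rabin \cite{ER}, used over $\R$ by Balderrama and Hieronymi \cite{BH}. Our constructions of nets are quantitative relatives of the constructions of dense $\omega$-orders from local extrema and from sets of positive measure in \cite{HW-monadic,FHW}.

\medskip\noindent Two natural strengthenings are not settled here.

\begin{Q}
Suppose $\cR$ defines a continuous surjection from a compact subset of $\R$ onto $[0,1]^2$. Is $\cR$ type C?
\end{Q}

\begin{Q}
Can the hypothesis on $\cR$ in the first sentence of Theorem C be omitted?
\end{Q}

\section{Conventions, notation and background}

\subsection{Conventions and notation}
Norms, balls and distances refer to the maximum norm $\|\cdot\|$. We write $B_\varepsilon(A)$ for the open $\varepsilon$-neighbourhood of a set or point $A$. The Lebesgue outer measure, cardinality and closure of $A$ are $|A|$, $\#A$ and $\Cl(A)$. For $A\subseteq\R$ and $k\ge1$, the set $kA$ is the $k$-fold sumset $A+\dots+A$. The $i$-th iterate of a function $g$ is $g^i$. ``For small $r$'' means ``for all sufficiently small $r>0$''.

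\subsection{Background}
If $\cR$ is not type A, then after a rational dilation and a translation it has a dense $\omega$-order $D$ that is dense in $(-1,2)$. Each $D^n$ also has a definable ordering of type $\omega$ \cite[Fact 3.2]{FHW}. We may therefore definably choose the \emph{first} point of $D^n$ with a given definable property.

\begin{Fact}[{N\"obeling; see \cite[1.10.23]{Engelking} and \cite[Section 2]{FHW}}]\label{fact:nob}
If $X\subseteq\R^n$ is $\sigma$-compact and $\dim X\ge k\ge1$, then some coordinate projection of $X$ to $\R^k$ has interior.
\end{Fact}

\begin{Fact}[{Raikov, Kneser \cite{Kneser}}]\label{fact:kneser}
Nonempty open sets $A,A'\subseteq\R/\Z$ satisfy $|A+A'|\ge\min\{1,|A|+|A'|\}$. Hence for every bounded interval $I$ and every $c>0$ there is $k$ such that $kA+\Z=\R$ for all open $A\subseteq I$ with $|A|\ge c$.
\end{Fact}

\noindent For the second sentence, choose $k$ so large that $(k-1)A$ has full measure modulo $\Z$. Then it meets $x-A$ modulo $\Z$ for every $x$.

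\subsection{Gauges and nets}

\begin{Def}
A \textbf{gauge} is a definable increasing homeomorphism $g$ of $[0,\infty)$ such that $g(s+t)\ge g(s)+g(t)$ and $g(t)\le t$ for all $s,t$, and $g(t)\le t^2$ for small $t$.
\end{Def}

\noindent Iterates of gauges are gauges. The inverse $H$ of a gauge is increasing and subadditive, so
\begin{equation}\label{eq:sub}
|H(s)-H(t)|\le H(|s-t|)\qquad(s,t\ge0).
\end{equation}
We use constantly that $g^{i+1}(r)\le g^i(r)^2$ for small $r$. In particular, any fixed product of positive constants and terms $g^i(r)$ is at least $g^j(r)$ for some $j$ and all small $r$.

For continuous $f:[0,1]^m\to\R^n$, put
\[
\omega_f(t)=\max\{\|f(x)-f(x')\|:\|x-x'\|\le t\}.
\]

\begin{Lem}\label{lem:gauge}
Let $f:[0,1]^m\to\R^n$ be continuous and definable. Suppose $0<\theta<1$ and $\omega_f(t)\ge t^\theta$ for small $t$. Then there is a gauge $g$ with $\omega_f(g(r))\le r$ for all $r$.
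\end{Lem}

\begin{proof}
The function $\omega_f$ is definable, continuous and nondecreasing. It is subadditive because the cube is convex. So $h(t)=t+\omega_f(t)$ is a subadditive increasing homeomorphism of $[0,\infty)$, as are its iterates. Choose $k$ with $\theta^k\le1/2$. Then $h^k(t)\ge\sqrt t$ for small $t$, and $h^k(t)\ge\max\{t,\omega_f(t)\}$ for all $t$. Let $g$ be the inverse of $h^k$.
\end{proof}

\begin{Def}
A \textbf{system of nets} for a gauge $g$ is a definable family $(N_r)$ of finite subsets of $\R$, indexed by small $r$, such that
\begin{itemize}
\item[(N1)] $N_r\subseteq N_s$ whenever $s\le r$,
\item[(N2)] $N_r$ meets every closed subinterval of $[0,1]$ of length $r$,
\item[(N3)] $\#N_r\le1/g(r)$.
\end{itemize}
\end{Def}

\begin{Lem}\label{lem:partial}
Let $g$ be a gauge, and let $(M_r)$ be a definable family of finite subsets of a fixed bounded interval that satisfies \textup{(N1)}. Suppose there are $a\in\N$ and $c>0$ such that $\#M_r\le1/g^a(r)$ and $|B_r(M_r)|\ge c$ for small $r$. Then some iterate of $g$ has a system of nets.
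\end{Lem}

\begin{proof}
By Fact~\ref{fact:kneser} there is $k$ with $kB_r(M_r)+\Z=\R$ for small $r$. Put
\[
N_r=(kM_{r/(2k)}+\Z)\cap[0,1].
\]
Only boundedly many integers matter here, so the family is definable. It satisfies (N1) and (N2), and $\#N_r\le2/g^{a+1}(r)^k\le1/g^{a+k+1}(r)$ for small $r$.
\end{proof}

\section{A criterion for type C}

\begin{Thm}\label{thm:criterion}
If some gauge has a system of nets, then $\cR$ is type C.
\end{Thm}

\noindent For the rest of this section, $g$ is a gauge and $(N_r)$ is a system of nets for it. Fix $t_0\le1/100$ such that $g(r)\le r^2$ and (N1)--(N3) hold for all $r\le t_0$, and put $t_i=g^i(t_0)$. We do not yet know that this orbit is definable. The first step is to define a sequence that stays near it.

\begin{Lem}\label{lem:scales}
There is a sequence $(r_j)_{j\ge1}$ with definable range such that
\[
t_{14j+1}\le r_j\le t_{14j-2}\qquad(j\ge1).
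\]
\end{Lem}

\begin{proof}
For $c\in[0,1]$ let $T(c)=\{r\in(0,t_0]:\dist(c,N_r)<g^3(r)\}$. We find $c$ such that, for every multiple $k\ge0$ of $14$,
\begin{equation}\label{eq:marks}
t_{k+1}\in T(c)\quad\text{and}\quad T(c)\cap[t_{k+12},t_{k+4}]=\emptyset.
\end{equation}
By nested intervals, it suffices to show that every closed interval $I\subseteq[0,1]$ of length $t_k$ has a closed subinterval of length $t_{k+14}$ on which \eqref{eq:marks} holds.

Choose $d\in N_{t_{k+1}}$ in the left half of $I$, and let $I'=[d,d+t_{k+5}]\subseteq I$. The first condition holds on $I'$. For each $l$ with $k+4\le l\le k+11$, delete from $I'$ the set $B_{t_{l+3}}(N_{t_{l+1}})$. If $c$ survives and $t_{l+1}\le r\le t_l$, then $\dist(c,N_r)\ge t_{l+3}\ge g^3(r)$. So the second condition holds for the surviving points.

For each $l$ we delete at most $1/t_{l+2}$ open intervals, of total length at most $2t_{l+3}/t_{l+2}\le2t_{l+2}$. Altogether we delete at most $2/t_{k+13}$ intervals, of total length at most $4t_{k+6}\le t_{k+5}/2$. Hence some surviving closed interval has length at least $t_{k+5}t_{k+13}/6\ge t_{k+14}$.

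Fix $c$ satisfying \eqref{eq:marks} for all such $k$, and let $F=\Cl(T(c))\cap(0,t_{12}]$. Then $F$ is definable and lies in the union of the intervals $[t_{14j+4},t_{14j-2}]$, $j\ge1$. Let $r_j$ be the largest element of $F$ in the $j$-th interval. Then $r_j\ge t_{14j+1}$. Each interval spans six steps of $g$, and consecutive intervals are eight steps apart. So the $r_j$ are exactly those $r\in F$ for which no $r'\in F$ satisfies $g^7(r')<r<r'$.
\end{proof}

\noindent We identify the index $j$ with the number $r_j$. The set of indices, its order and its successor function are then definable. Put $G=g^{14}$ and $H=G^{-1}$. Lemma~\ref{lem:scales} gives $r_{j+1}\le g^{11}(r_j)\le r_j^{100}$. For $j\ge2$ and $i\ge0$ it also gives
\begin{equation}\label{eq:shift}
G^i(r_j)\le r_{j+i-1}\quad\text{and}\quad H^i(r_{j+i+1})\le r_j.
\end{equation}

Next we thin out the nets. Let
\[
\Lambda_j=\{d\in N_{g(r_j)}:N_{g(r_j)}\cap(d,d+g^3(r_j))=\emptyset\}.
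\]
Distinct points of $\Lambda_j$ are at least $g^3(r_j)\ge\sqrt{r_{j+1}}$ apart. Moreover, $\Lambda_j$ meets every closed subinterval of $[0,1]$ of length $r_j$. To see this, start at a point of $N_{g(r_j)}$ in the interval and within $g(r_j)$ of its left end. Move right through $N_{g(r_j)}$ until a point of $\Lambda_j$ is reached. By (N3), the distance travelled is at most $g^3(r_j)/g^2(r_j)\le g^2(r_j)$.

For $x\in[1/2,1]$ define the remainder
\[
\rho_j(x)=x-\max\{d\in\Lambda_j:d\le x\}\in[0,r_j].
\]

\begin{Lem}\label{lem:storage}
\begin{itemize}
\item[(i)] One definable family contains every set of indices.
\item[(ii)] There is a definable family of nonnegative sequences $(z_j)_{j\ge3}$, which we call \textbf{codes}, with the following property. If $0\le u_j\le r_{j-1}$ for all $j\ge3$, then some code satisfies $|z_j-u_j|\le r_{j+11}$ for all $j\ge3$.
\end{itemize}
\end{Lem}

\begin{proof}
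Let $J\subseteq[1/2,1]$ be a closed interval of length at least $2r_j$, and let $L\subseteq[0,10r_{j+1}]$ be a closed interval. Choose $d\in\Lambda_j\cap J$ within $r_j$ of the left end of $J$. Then $d+L\subseteq J$, and $\rho_j$ maps $d+L$ onto $L$ because $10r_{j+1}<\sqrt{r_{j+1}}$. Both parts follow by using this observation to build nested intervals.

(i) Let $A$ be a set of indices. At step $j$ take $L=[5r_{j+1},7r_{j+1}]$ if $j\in A$, and $L=[0,2r_{j+1}]$ otherwise. We obtain $c$ with $A=\{j:\rho_j(c)>3r_{j+1}\}$.

(ii) By (i), the residue classes modulo $14$ are definable. Let the codes be the sequences
\[
z_j=\rho_{j-2}(c_{j\bmod14}),\qquad c_0,\dots,c_{13}\in[1/2,1].
\]
To prescribe $z_j$, apply the observation at index $j-2$ with $L=[u_j,u_j+r_{j+11}]$. The resulting interval has length $r_{j+11}\ge2r_{j+12}$, so we can go on to prescribe $z_{j+14}$.
\end{proof}

\noindent For $j\ge3$ put $S_j=\Lambda_{j+3}\cap[0,r_j]$ and $n_j=\#S_j$. The density and separation of $\Lambda_{j+3}$ give
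\begin{equation}\label{eq:size}
\frac{r_j}{3r_{j+3}}\le n_j\le\frac1{\sqrt{r_{j+4}}}.
\end{equation}
In particular, $(n_j)$ is strictly increasing. The next lemma is the heart of the criterion.

\begin{Lem}\label{lem:local}
One definable family contains every subset of $S_j\times S_{j+1}$, for every $j\ge3$.
\end{Lem}

\begin{proof}
For $3\le j<l$ and $u,v\ge0$, write $u\to_{j,l}v$ if there is a code $z$ such that
\[
|u-z_j|\le r_{j+8},\qquad|z_l-v|\le r_{l+8},\qquad
|z_p-H(z_{p+1})|\le r_{p+8}\quad(j\le p<l).
\]
This relation is definable in $(j,l,u,v)$. It has two properties.
\begin{itemize}
\item[(a)] If $u\le r_j$ and $|v-G^{l-j}(u)|\le r_{l+11}$, then $u\to_{j,l}v$.
\item[(b)] If $u\to_{j,l}v$ and $l-j\le1/r_{j+5}$, then $|u-H^{l-j}(v)|\le r_{j+6}$.
\end{itemize}
For (a), note that $G^{p-j}(u)\le r_{p-1}$ for $p\ge j$, by \eqref{eq:shift}. Choose a code with $|z_p-G^{p-j}(u)|\le r_{p+11}$ for all $p\ge j$. By \eqref{eq:sub} and \eqref{eq:shift},
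\[
|z_p-H(z_{p+1})|\le r_{p+11}+H(r_{p+12})\le r_{p+11}+r_{p+10}\le r_{p+8}.
\]
The two endpoint conditions are immediate.

For (b), consider the list
\[
u,\ z_j,\ H(z_{j+1}),\ H^2(z_{j+2}),\ \dots,\ H^{l-j}(z_l),\ H^{l-j}(v).
\]
By \eqref{eq:sub}, consecutive terms differ by at most $H^{p-j}(r_{p+8})$ for some $j\le p\le l$. By \eqref{eq:shift} this is at most $r_{j+7}$. So the total difference is at most $(l-j+2)r_{j+7}\le3r_{j+7}/r_{j+5}\le r_{j+6}$.

Now let $A=\{(u_i,u_i'):1\le i\le M\}\subseteq S_j\times S_{j+1}$, listed without repetition. By \eqref{eq:size}, $M\le1/r_{j+5}$. Choose codes $y,y'$ such that $y_{j+i}$ and $y'_{j+i}$ are within $r_{j+i+11}$ of $G^i(u_i)$ and $G^i(u_i')$, respectively. Let $A'$ consist of the pairs $(u,u')\in S_j\times S_{j+1}$ such that
\[
u\to_{j,l}y_l\ \text{ and }\ u'\to_{j,l}y'_l\quad\text{for some }l\text{ with }j<l\le j+M.
\]
A fixed formula defines $A'$ from $y$, $y'$ and the indices $j$ and $j+M$. By (a), $A\subseteq A'$. Conversely, suppose $l=j+i$ witnesses $(u,u')\in A'$. By (b),
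\[
|u-u_i|\le r_{j+6}+H^i(r_{j+i+11})\le2r_{j+6}<\sqrt{r_{j+5}},
\]
and the same bound holds for $|u'-u'_i|$. Both $S_j$ and $S_{j+1}$ are $\sqrt{r_{j+5}}$-separated, so $(u,u')=(u_i,u_i')$. Hence $A'=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The \emph{rank} of $u\in S_j$ is the number of smaller elements of $S_j$. The rank-preserving map $\iota_j:S_j\to S_{j+1}$ is the unique strictly increasing map from $S_j$ onto an initial segment of $S_{j+1}$. By Lemma~\ref{lem:local} it is definable uniformly in $j$.

Round the $j$-th term of each code to the nearest point of $S_j$, breaking ties downward. This gives a definable family that consists of all sequences in $\prod_{j\ge3}S_j$. For $j\le l$, points $u\in S_j$ and $v\in S_l$ have equal rank if and only if one of these sequences $(s_p)$ satisfies $s_j=u$, $s_l=v$ and $s_{p+1}=\iota_p(s_p)$ for $j\le p<l$. So equality of rank is a definable equivalence relation on $\{(j,u):u\in S_j\}$. We identify the quotient with $\N$.

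Let $A\subseteq\N^k$. Assign distinct indices $j$ to the elements of $A$, so that all coordinates of the element with index $j$ are less than $n_j$. A fixed formula then defines $A$ from the set of assigned indices and $k$ sequences in $\prod_jS_j$. By Lemma~\ref{lem:storage}(i), one definable family contains all subsets of $\N^k$. Thus $\cR$ interprets full second-order arithmetic on this copy of $\N$.

It remains to connect this copy with the real line. Let $I=[1/2,1/2+r_5]$, and for $x\in I$ put
\[
e_j(x)=\#\{u\in S_j:u\le\rho_j(x)\},\qquad
\Phi(x)=\{(n_j,e_j(x)):j\ge3\}\subseteq\N^2.
\]
The set $\Phi(x)$ is definable uniformly in $x$, and $\Phi:I\to\mathcal P(\N^2)$ is Borel.

We claim that $\Phi$ is injective. Let $x<x'$ be in $I$, and choose $j\ge3$ with $r_{j+2}<x'-x\le r_{j+1}$. If $\Lambda_j$ misses $(x,x']$, then $\rho_j(x')-\rho_j(x)=x'-x$. Otherwise $\rho_j(x')\le r_{j+1}$ and $\rho_j(x)\ge\sqrt{r_{j+1}}-r_{j+1}$. In both cases the two remainders differ by more than $r_{j+2}$. A point of $S_j$ therefore lies strictly between them, and $e_j(x)\ne e_j(x')$. Since the $n_j$ are distinct, $\Phi(x)\ne\Phi(x')$.

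Let $X\subseteq I^k$ be Borel. By the Lusin--Souslin theorem \cite[15.1]{Kechris}, its coordinatewise image under $\Phi$ is Borel. That image is definable with parameters in second-order arithmetic, so $X$ is definable. Every bounded Borel set is obtained from such an $X$ by a rational dilation and a translation.
\end{proof}

\section{Thin sets and Theorem A}

\noindent We now construct nets from sets in higher dimensions. Until the proof of Theorem A, fix a gauge $g$ and a dense $\omega$-order $D$ that is dense in $(-1,2)$. Also fix $m,n\ge1$, and $r_0\le1/(10m)$ such that $g(r)\le r^2$ for $r\le r_0$. Put
\[
P=(-1,2)^n\times(0,r_0),\qquad\Sigma_r=[0,1]^n\times[r/2,r].
\]
The \textbf{height} of $p=(y,r)\in P$ is $\hgt(p)=r$. We think of it as a scale.

\begin{Def}
Let $Z\subseteq P$. We call $Z$ \textbf{thin} if there is $b\ge1$ such that
\[
|B_{g^b(r)}(Z)\cap\Sigma_r|\le r^{n+2}\quad\text{for small }r.
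\]
We call $Z$ \textbf{spread} if, for small $r$ and every $y\in[0,1]^n$, there is $(y',r)\in Z$ with $\|y-y'\|\le2r$.
\end{Def}

\begin{Lem}\label{lem:cubes}
If $A\subseteq[-5,5]^N$ and $0<\tau\le\eta\le1$, then $|B_{\eta+\tau}(A)\setminus B_\eta(A)|\le C_N\tau/\eta$, where $C_N$ depends only on $N$. In particular, $B_\eta(A)$ has null boundary.
\end{Lem}

\begin{proof}
Enlarge $B_\eta(A)$ by $\tau$ in one coordinate direction at a time. At each step, a line in that direction meets the current set in at most $7/\eta$ intervals, since each has length at least $2\eta$. Each interval gains at most $2\tau$. Apply Fubini's theorem.
\end{proof}

\noindent The \textbf{oscillation} of a map at a point is the infimum of the diameters of the images of its neighbourhoods. The next lemma says that any bounded definable map has few jumps once its argument is suitably perturbed.

\begin{Lem}\label{lem:regular}
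Let $v:P\to[0,1]^m$ be definable. There is a definable $w:P\to P$ such that $\|w(p)-p\|\le\hgt(p)/8$ for all $p$, and such that the set
\[
Z=\{p\in P:v\circ w\text{ has oscillation at least }g(\hgt(p))\text{ at }p\}
\]
is thin.
\end{Lem}

\begin{proof}
For $1\le k\le m$ let $a_k=n+5k$. Say that $q\in P\cap D^{n+1}$ \emph{$k$-covers} $p\in P$ if $\|p-q\|<g^{a_k}(\hgt(q))$. Every $p$ is $k$-covered by some $q$, because $D$ is dense and $g$ is continuous.

Starting from $v_0=v$, define $\mu_k$, $w_k$ and $v_k$ as follows. Let $\mu_k(p)$ be the infimum of the $k$-th coordinate of $v_{k-1}(q)$, over all $q$ that $k$-cover $p$. Let $w_k(p)$ be the first such $q$ for which this coordinate is less than $\mu_k(p)+g^4(\hgt(p))$. Put $v_k=v_{k-1}\circ w_k$. Finally let $w=w_1\circ\dots\circ w_m$, so that $v\circ w=v_m$.

If $q$ $k$-covers $p$, then $\|p-q\|\le\hgt(q)/(10m)$, and hence $\|p-q\|\le\hgt(p)/(9m)$. So a composite of at most $m$ of the maps $w_k$ moves $p$ by at most $(e^{1/9}-1)\hgt(p)\le\hgt(p)/8$.

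Fix a small $r$ and write $s_i=g^i(r)$. All points of $P$ considered below have height in $[r/4,4r]\subseteq[g(r),g^{-1}(r)]$. For such a point $q$ and $i\ge1$,
\begin{equation}\label{eq:heights}
s_{i+1}\le g^i(\hgt(q))\le s_{i-1}.
\end{equation}

We first show that $\mu_k$ is nearly constant around most points of $\Sigma_r$. Put $\eta=s_{a_k+1}$ and $\tau_k=s_{a_k+3}$. For $\lambda\in\R$, consider the points $q\in P\cap D^{n+1}$ with height in $[r/4,4r]$ for which the $k$-th coordinate of $v_{k-1}(q)$ is less than $\lambda$. Let $U_\lambda$ be the union of the open balls of radius $g^{a_k}(\hgt(q))$ about these points. A point $p\in P$ with height in $[r/3,3r]$ lies in $U_\lambda$ if and only if $\mu_k(p)<\lambda$.

All these balls have radius at least $\eta$, so $U_\lambda=B_\eta(A_\lambda)$ for some set $A_\lambda$. If $p\notin B_{\eta+\tau_k}(A_\lambda)\setminus B_{\eta-\tau_k}(A_\lambda)$, then $B_{\tau_k}(p)$ is contained in $U_\lambda$ or disjoint from it. Let $X_k$ be the union of these exceptional sets as $\lambda$ runs through the multiples of $s_3$ in $[0,2]$. Then
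\begin{equation}\label{eq:stable}
\mu_k\text{ varies by at most }s_3\text{ on }B_{\tau_k}(p)\qquad(p\in\Sigma_r\setminus X_k).
\end{equation}
By Lemma~\ref{lem:cubes}, $|X_k|=O(\tau_k/(\eta s_3))$. As $\tau_k\le\eta^4$ and $s_3\ge\eta$, we get $|X_k|\le\eta$ for small $r$. Hence $X=\bigcup_kX_k$ has measure at most $ms_{n+6}\le r^{n+2}$.

Let $b=a_m+4$ and $p\in\Sigma_r\setminus X$. It remains to show that $B_{s_b}(p)$ misses $Z$. Take $p'\in B_{s_b}(p)$ and $1\le k\le m$. Put $p''=w_{k+1}\circ\dots\circ w_m(p')$, with $p''=p'$ if $k=m$. By \eqref{eq:heights}, each map in this composite moves its argument by at most $s_{a_k+4}$. So $\|p''-p\|\le ms_{a_k+4}<\tau_k$. The $k$-th coordinate of $v_m(p')=v_k(p'')$ lies in $[\mu_k(p''),\mu_k(p'')+s_3]$. By \eqref{eq:stable}, the image of $B_{s_b}(p)$ under $v_m$ thus has diameter at most $2s_3$. Since $2s_3<s_2\le g(\hgt(p'))$, no point $p'$ of this ball lies in $Z$.
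\end{proof}

\begin{Prop}\label{prop:thin}
If some definable $Z\subseteq P$ is both thin and spread, then $\cR$ is type C.
\end{Prop}

\begin{proof}
Let $b$ witness that $Z$ is thin. We define a discrete set of scales, construct a net at each scale, and then take unions.

\medskip\noindent\emph{Step 1: a discrete set of scales.}
Put $h=g^{b+2}$. For $y\in[0,1]^n$ let
\begin{align*}
V(y)&=\{r\in(0,r_0):\dist((y,r),Z)\le h(r)\},\\
E(y)&=\{r\in V(y):V(y)\cap(r,r+h(r))=\emptyset\}.
\end{align*}
The set $V(y)$ is closed in $(0,r_0)$. The points of $E(y)\cap[r,r_0)$ are $h(r)$-separated, so there are at most $1/h(r)$ of them.

Let $Q\subseteq[0,1]^n$ be a closed ball of small radius $r$. We claim that $Q$ contains a closed ball $Q'$ of radius $g^{2b+3}(r)$ such that $E(y)$ meets $[g^{b+1}(r),r]$ for all $y\in Q'$.

Put $\tau=g^b(r)$. The product of the concentric ball of radius $r/2$ with $[r/2,r]$ has measure $r^{n+1}/2$. As $Z$ is thin, this product contains a point $(y_1,s)$ at distance at least $\tau$ from $Z$. Since $h(2r)\le g^{b+1}(r)<\tau/2$, we have
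\[
V(y)\cap[s,s+\tau/2]=\emptyset\quad\text{whenever }\|y-y_1\|\le\tau/2.
\]
Put $s'=g(\tau)$. As $Z$ is spread, there is $(y_2,s')\in Z$ with $\|y_2-y_1\|\le2s'$. Let $Q'$ be the closed ball of radius $h(s')=g^{2b+3}(r)$ about $y_2$. Every $y\in Q'$ is within $3s'\le\tau/2$ of $y_1$, so $Q'\subseteq Q$. Also $s'\in V(y)$, and the largest element of $V(y)\cap[s',s]$ belongs to $E(y)$. This proves the claim.

Iterate the claim, let $y$ be the common point of the resulting balls, and put $E=E(y)$ and $K=4b+6$. For small $r$,
\begin{equation}\label{eq:E}
E\cap[g^K(r),r]\ne\emptyset\quad\text{and}\quad\#(E\cap[r,r_0))\le1/h(r).
\end{equation}

\medskip\noindent\emph{Step 2: a net at each scale.}
Let $r$ be small and $\tau=g^b(r)$. Let $\mathbf e_i$ be the $i$-th unit vector, and define
\begin{align*}
U_0&=B_\tau\bigl(Z\cap([\tfrac14,\tfrac34]^n\times[\tfrac35r,\tfrac9{10}r])\bigr),\\
U_i&=U_{i-1}+(-2r,2r)\mathbf e_i\qquad(1\le i\le n).
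\end{align*}
These sets lie in $\Sigma_r$ and are unions of open balls of radius $\tau$. Since $Z$ is thin, $|U_0|\le r^{n+2}$. Since $Z$ is spread, $U_n$ contains $[\frac13,\frac23]^n\times[\frac35r,\frac9{10}r]$. Put $c=3^{-n}/(4n)$. The boundaries of the $U_i$ are null by Lemma~\ref{lem:cubes}, so for some $i$ the open set $W=U_i\setminus\Cl(U_{i-1})$ has measure greater than $cr$.

Parametrize the lines parallel to $\mathbf e_i$ by their other coordinates $a\in\R^n$. The lines that meet $\Sigma_r$ have parameters in a set of measure $r/2$. By Fubini's theorem, some line meets $W$ in a set of length greater than $c$. As $W$ is open, all nearby lines do so too. We may therefore take $a\in D^n$.

For any $i$ and $a$, let $L(i,a)\subseteq[0,1]$ be the set of endpoints of the components of the corresponding slice of $U_{i-1}$. These components have length at least $2\tau$, so $\#L(i,a)\le1/\tau$. For the pair just found, the slice of $W$ lies in $B_{2r}(L(i,a))$, which thus has measure greater than $c$. By Fact~\ref{fact:kneser} there is $k$, independent of $r$, such that the set
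\[
(kL(i,a)+\Z)\cap[0,1]
\]
meets every closed subinterval of $[0,1]$ of length $4kr$. This last property of $(r,i,a)$ is first-order. Let $L_r$ be the displayed set for the first pair $(i,a)\in\{1,\dots,n\}\times D^n$ that has the property. Then $(L_r)$ is a definable family, indexed by some interval $(0,r_*]$, and $\#L_r\le2/g^b(r)^k$.

\medskip\noindent\emph{Step 3: a system of nets.}
For small $r$ put
\[
N_r=\bigcup\{L_s:s\in E,\ g^{K+1}(r)\le s\le r_*\}.
\]
This family satisfies (N1). By \eqref{eq:E}, the union includes some $L_s$ with $s\le g(r)$. Then $4ks\le r$, so (N2) holds. Finally,
\[
\#N_r\le\frac2{h(g^{K+1}(r))\,g^{b+K+1}(r)^k}\le\frac1{g^{K'}(r)}
\]
for a constant $K'$ and small $r$. Apply Theorem~\ref{thm:criterion} to the gauge $g^{K'}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The graph of a space-filling curve is compact, so (1) implies (2). Restricting the curve to $(0,1)$ shows that (2) implies (4). By Fact~\ref{fact:nob}, composing with a coordinate projection to $\R^{m+1}$ shows that (4) implies (3).

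Assume (3). The set $U$ is a countable union of closed cubes with rational vertices. So we may suppose that $f$ has domain $[0,1]^m$ and that its image $Y$ has positive measure. We first arrange that the image has interior. Consider the map
\[
(x_0,\dots,x_{m+1})\mapsto\bigl(f(x_1)-f(x_0),\dots,f(x_{m+1})-f(x_0)\bigr)
\]
from $[0,1]^{m(m+2)}$ to $\R^{n(m+1)}$. Translation is continuous in $L^1$, so the set $Y\cap\bigcap_{i=1}^{m+1}(Y-u_i)$ is nonempty whenever all $u_i$ are near $0$. The image of the displayed map is thus a neighbourhood of $0$. Moreover $m(m+2)<(m+1)^2\le n(m+1)$. After multiplying by an integer and renaming, we have a continuous definable $f:[0,1]^m\to\R^n$ with $m<n$ whose image contains $[-1,2]^n$.

By Fact~\ref{fact:typeA}, $\cR$ is not type A, so $D$ exists. Covering $[0,1]^m$ by cubes of side at most $t$ gives $\lceil1/t\rceil^m\omega_f(t)^n\ge1$. So Lemma~\ref{lem:gauge} applies with any $\theta\in(m/n,1)$, and gives a gauge $g$ with $\omega_f(g(r))\le r$.

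For $(y,r)\in P$ let $v(y,r)$ be the lexicographically least point of $f^{-1}(y)$. Let $w$ and $Z$ be given by Lemma~\ref{lem:regular}. The set $Z$ is definable and thin. By Proposition~\ref{prop:thin} it suffices to show that it is spread.

Suppose $r$ is small, $Q$ is a closed ball of radius $2r$ with center in $[0,1]^n$, and $Q\times\{r\}$ misses $Z$. For $y\in Q$ put $\sigma(y)=v(w(y,r))$. Then $\|f(\sigma(y))-y\|\le r/8$. Cover $Q$ by finitely many relatively open sets whose images under $\sigma$ have diameter less than $g(r)$. Choose one value of $\sigma$ on each, and average these values with a subordinate partition of unity. This gives a continuous $\sigma':Q\to[0,1]^m$ with $\|\sigma'(y)-\sigma(y)\|\le g(r)$. Hence
\[
\|f(\sigma'(y))-y\|\le9r/8\qquad(y\in Q).
\]
Since $m\le n-1$, the Borsuk--Ulam theorem gives antipodal points $y,y'$ on the boundary of $Q$ with $\sigma'(y)=\sigma'(y')$. Then $4r=\|y-y'\|\le9r/4$, a contradiction.
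\end{proof}

\begin{Cor}\label{cor:sard}
Suppose $\cR$ is not type C. Let $1\le n\le m$, let $U\subseteq\R^m$ be open, and let $f:U\to\R^n$ be continuous and definable. Then $\dim f^{-1}(y)\le m-n$ for almost every $y\in\R^n$.
\end{Cor}

\begin{proof}
For each coordinate projection $\pi:\R^m\to\R^{m-n+1}$, the image of $(f,\pi):U\to\R^{m+1}$ is null by Theorem A. By Fubini's theorem, for almost every $y$ all the sets $\pi(f^{-1}(y))$ are null. Apply Fact~\ref{fact:nob}.
\end{proof}

\section{Fractal functions and Theorems B and C}

\subsection{Functions of one variable}
Let $f:[0,1]\to\R$ be continuous and definable. Here the nets come from local extrema. For $0<s\le1$, let $X_s$ be the set of $x\in[0,1]$ such that $x$ is the leftmost maximum point or the leftmost minimum point of $f$ on $[x-s,x+s]\cap[0,1]$. This definable family grows as $s$ decreases. Two points of the same kind are more than $s$ apart, so $\#X_s\le4/s$.

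\begin{Lem}\label{lem:monotone}
Suppose $\omega_f(s)\le\varepsilon$, and let $J\subseteq[0,1]$ be a closed interval that misses $X_s$. If $I_1,\dots,I_N$ are closed subintervals of $J$ with disjoint interiors, then
\[
\sum_{i=1}^N|f(I_i)|\le|f(J)|+2N\varepsilon.
\]
\end{Lem}

\begin{proof}
Let $x_1\le x_2\le x_3$ lie in $J$. If $f(x_2)>\max\{f(x_1),f(x_3)\}+\varepsilon$, then the leftmost maximum point of $f$ on $[x_1,x_3]$ is more than $s$ from both ends. It would then lie in $X_s$. Arguing likewise for minima, we get
\[
\min\{f(x_1),f(x_3)\}-\varepsilon\le f(x_2)\le\max\{f(x_1),f(x_3)\}+\varepsilon.
\]
Write $J=[a,b]$. By symmetry we may assume $f(a)\le f(b)$. For $x\le x'$ in $J$ we have $f(x)\le f(b)+\varepsilon$, and therefore $f(x')\ge f(x)-2\varepsilon$. So the nondecreasing function $f^*(x)=\max f([a,x])$ satisfies $f^*-2\varepsilon\le f\le f^*$ on $J$. The inequality follows by summing the increments of $f^*$.
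\end{proof}

\begin{proof}[Proof of Theorem B]
Assuming that (i) or (ii) fails, we find a gauge and a family $(M_r)$ as in Lemma~\ref{lem:partial}. Theorem~\ref{thm:criterion} then shows that $\cR$ is type C.

\medskip\noindent(i) Suppose the rough points are not null. Then there are $\theta\in(0,1)$, $\delta>0$ and $F\subseteq[\delta,1-\delta]$ such that $|F|>0$ and $|f([x-t,x+t])|\ge t^\theta$ for all $x\in F$ and $t\le\delta$. Let $g$ be given by Lemma~\ref{lem:gauge}. Choose $K$ with $2^K(1-\theta)>1$. For small $r$ put $t=g^K(r)$ and $M_r=X_{g(t)}$. Then $\#M_r\le1/g^{K+2}(r)$.

Let $J\subseteq[0,1]$ be a closed interval that misses $M_r$. Among the points of $F\cap J$ at distance at least $t$ from the ends of $J$, choose a maximal $2t$-separated set. Let $N$ be its size. Lemma~\ref{lem:monotone} gives $Nt^\theta\le|f([0,1])|+2Nt$, so $N=O(t^{-\theta})$. Hence
\[
|F\cap J|\le2t+4tN=O(t^{1-\theta}).
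\]
Cover $[0,1]$ by $O(1/r)$ closed subintervals of length less than $r$. Those that meet $M_r$ lie in $B_r(M_r)$. So $|F\setminus B_r(M_r)|=O(t^{1-\theta}/r)$, which tends to $0$. Thus $|B_r(M_r)|\ge|F|/2$ for small $r$.

\medskip\noindent(ii) Suppose (ii) fails. Lower box dimension is at least Hausdorff dimension. So there are $\gamma\in(0,1)$, $\delta>0$ and a bounded set $Y$ with $|Y|>0$ with the following property: for $y\in Y$ and $t\le\delta$, at least $t^{-\gamma}$ intervals of length at most $t$ are needed to cover $f^{-1}(y)$. Dividing $[0,1]$ into $\lceil1/t\rceil$ equal intervals $I$ gives
\[
\lceil1/t\rceil\,\omega_f(t)\ge\sum_I|f(I)|\ge|Y|\,t^{-\gamma}.
\]
So Lemma~\ref{lem:gauge} applies and gives a gauge $g$. Choose $K$ with $2^{K-2}\gamma>1$. For small $r$ put $t=g^K(r)$ and $M_r=f(X_{g(t)})$. Again $\#M_r\le1/g^{K+2}(r)$.

Divide $[0,1]$ into $\lceil1/g(r/2)\rceil$ equal closed intervals $J$. Then $|f(J)|\le r/2$, so $f(J)\subseteq B_r(M_r)$ whenever $J$ meets $X_{g(t)}$. Subdivide the remaining $J$ into closed intervals $I$ of length at most $t$, using at most $2/t$ intervals in all. By Lemma~\ref{lem:monotone},
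\[
\sum_I|f(I)|\le\frac r{g(r/2)}+4\le\frac1{g^2(r)}.
\]
Every $y\in Y\setminus B_r(M_r)$ lies in at least $t^{-\gamma}$ of these sets $f(I)$. So $|Y\setminus B_r(M_r)|\le t^\gamma/g^2(r)$, which tends to $0$. Thus $|B_r(M_r)|\ge|Y|/2$ for small $r$.
\end{proof}

\subsection{Fractal graphs over a Cantor set}

\begin{proof}[Proof of Theorem C]
The graph $\Gamma(f)$ is homeomorphic to $[0,1]^m$, so $\dimH\Gamma(f)>m$. Hence there is $\gamma\in(0,1)$ such that, for small $t$, at least $t^{-m-\gamma}$ cubes of side $t$ are needed to cover it. On the other hand, $\lceil1/t\rceil^m(1+\omega_f(t)/t)^n$ such cubes suffice. So Lemma~\ref{lem:gauge} applies with any $\theta\in(1-\gamma/n,1)$ and gives a gauge $g$.

Let $X\subseteq\R$ be the compact set in the hypothesis. Its upper box dimension is less than one, so there is $\delta>0$ with $|B_s(X)|\le s^\delta$ for small $s$. Let $Y_s$ be the set of endpoints of those components of $\R\setminus X$ that have length at least $s$, including the two unbounded ones. Then $\#Y_s=O(1/s)$. Given $x\in X$, let $x'\ge x$ be the first left endpoint of such a component. Then $[x,x']\subseteq B_s(X)$, so $\dist(x,Y_s)\le s^\delta$.

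Since $X$ generates $\R$, the Baire category theorem gives $k$ such that $k(X-X)$ has interior. Choose $K$ with $2^K\delta>1$, and put $s=g^K(r)$ and $M_r=k(Y_s-Y_s)$. For small $r$ we have $2ks^\delta<r$, so $B_r(M_r)$ contains $k(X-X)$. Also $\#M_r=O(s^{-2k})$. Now apply Lemma~\ref{lem:partial} and Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
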